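\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\unit}{\mathbb I}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbC}{\mathbb C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caE}{\mathcal E}
\newcommand{\caM}{\mathcal M}
\newcommand{\caN}{\mathcal N}
\newcommand{\caR}{\mathcal R}
\newcommand{\caT}{\mathcal T}
\newcommand{\nn}[1]{\left\Vert #1\right\Vert}

\title{The entropic triangle inequality:\\ dimension-free stability and minimal scrambling}
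\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study quantum states which almost saturate the inequality $S(AB)\le S(AC)+S(BC)$. We prove that if the two sides differ by $\Delta$, then, up to local isometries, the purification of the state is within $O(\sqrt\Delta)$ of a tensor product of four bipartite states. The constant is independent of the dimensions, and the exponent is optimal. It follows that the Ding--Hayden--Walter normal form for unitaries with vanishing tripartite information is stable at the level of Choi states. We also show that entropies robustly certify a network of bipartite states on a graph if and only if the graph has no triangle.
\end{abstract}

\section{Introduction}
Equality in an entropy inequality often forces a tensor product structure. The basic example is strong subadditivity, whose equality case was determined by Hayden, Jozsa, Petz and Winter \cite{HJPW}. In many-body systems equality holds only approximately, and the dimensions are very large, so one needs versions of such theorems which do not depend on the dimensions. For strong subadditivity itself there is none \cite{ILW}\cite{CSW}. What remains true is the existence of an approximate recovery channel, by the theorem of Fawzi and Renner \cite{FR}. A recovery channel, however, does not exhibit any subsystem.

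This difficulty appears in the theory of scrambling. Hosur, Qi, Roberts and Yoshida \cite{HQRY} proposed the tripartite information $I_3$ of the Choi state as a measure of scrambling for a bipartite unitary. Ding, Hayden and Walter \cite{DHW} proved that $I_3=0$ if and only if the unitary just routes tensor factors of its inputs to its outputs. Their theorem was recently used by Hasegawa and May \cite{HM} in a faithful lower bound for non-local quantum computation. Ding, Hayden and Walter also asked how much of this survives when $I_3$ is only small, and showed that the normal form is unstable in the diamond norm. Their example scrambles on a subspace of vanishing relative dimension and, as they note, its Choi state does converge to one in normal form. Whether this must always happen has, to our knowledge, remained open.

In this paper we prove that it must. The result is a special case of a stability theorem for an entropy inequality, valid for all finite-dimensional states.

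The closest earlier results concern approximate algebras. Kitaev \cite{Kitaev} showed that a channel which is almost idempotent in the diamond norm approximately factors through a $C^*$-algebra. Ranard, Walter and Witteveen \cite{RWW} used his results to construct approximate intersections of subalgebras. These theorems need operator norm estimates, which small entropies do not provide. Alekseev, Liu and Thom \cite{ALT} proved that commutants with spectral gap in tracial matrix ultraproducts are ultraproducts of subalgebras. That result is about the trace, whereas our marginals are arbitrary. We do not use these theorems, but our induction shares with Kitaev's the alternation of a step which makes progress and a step which reduces the error.

\subsection{Network states}
All Hilbert spaces in this paper are finite-dimensional. They are denoted by capital letters, and $XY$ stands for $X\otimes Y$. For a vector $\psi$, we write $\psi_X$ for its reduced density matrix on $X$. The Bures distance is denoted by $d$. Further notation and some standard facts are collected in Appendix \ref{notation}.

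\begin{defn}
Let $G$ be a finite simple graph. A \emph{network state} on $G$ is a vector
\[
\chi=\bigotimes_{e=\{u,v\}}\chi_e\otimes\bigotimes_u\chi_u ,
\]
with a unit vector $\chi_e\in K_{u,e}K_{v,e}$ for each edge and a unit vector $\chi_u\in K_u$ for each vertex. The Hilbert spaces $K_{u,e}$, $K_u$ are arbitrary. For a unit vector $\psi\in\bigotimes_uH_u$ we set
\[
\delta_G(\psi):=\inf\Big\Vert\Big(\bigotimes_uV_u\Big)\psi-\chi\Big\Vert ,
\]
where $\chi$ runs over network states on $G$ and $V_u:H_u\to K_u\otimes\bigotimes_{e\ni u}K_{u,e}$ over isometries. We write $\delta_G^{\max}(\psi)$ for the same infimum, with each $\chi_e$ required to be maximally entangled on its support.
\end{defn}

We denote by $\square$ the graph with vertices $A,B,C,D$ and edges $AC$, $AD$, $BC$, $BD$.

\subsection{The triangle inequality}
Let a state on $ABC$ be given, with a purification $\psi\in ABCD$. We set
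\begin{align}
\Delta(\psi):=S(AC)+S(BC)-S(AB).
\end{align}
Because complementary subsystems have the same entropy, we have
\begin{align}\label{delta}
\Delta(\psi)=I(A:B|C)+I(C:D)=I(C:D|A)+I(A:B).
\end{align}
Hence $\Delta(\psi)\ge0$. This is the triangle inequality of the title. Network states on $\square$ satisfy $\Delta=0$.

\subsection{Recovery property}
Entropies enter our proofs only through the following property.
\begin{defn}\label{recdef}
Let $G$ be a finite simple graph and $\eta>0$. A unit vector $\psi\in\bigotimes_uH_u$ has the \emph{$\eta$-recovery property} on $G$ if the following holds. For any disjoint sets of vertices $X,Y,Z$ with no edge between $X$ and $Z$, there is a channel $\caR:Y\to YZ$ such that
\[
d\big(\psi_{XYZ},\caR(\psi_{XY})\big)\le\eta .
\]
\end{defn}
The set $Y$ may be empty. In that case the condition says that $\psi_{XZ}$ is close to a product state.

\begin{lem}\label{entrec}
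A unit vector $\psi\in ABCD$ has the $\eta$-recovery property on $\square$ for any $\eta>0$ with $\eta^2\ge\Delta(\psi)$.
\end{lem}
\begin{proof}
By purity, $I(A:B|D)=I(A:B|C)$ and $I(A:B|CD)=I(A:B)$, and similarly with the pairs $AB$ and $CD$ exchanged. By (\ref{delta}), we get $I(X:Z|Y)\le\Delta(\psi)$ for all the triples in Definition \ref{recdef}. Now apply (\ref{FR}).
\end{proof}

\subsection{Main Result}
Our main theorem is the following.
\begin{thm}\label{main}
There is a universal constant $c$ such that, for any finite-dimensional Hilbert spaces $A,B,C,D$ and any unit vector $\psi\in ABCD$,
\[
\delta_\square(\psi)\le c\,\sqrt{S(AC)+S(BC)-S(AB)} .
\]
\end{thm}
The exponent cannot be improved. Let $C$ be one-dimensional, and let $\psi_{AB}$ describe two uniform bits with small correlation $\theta$. Then $\Delta(\psi)=I(A:B)$ is of order $\theta^2$. The marginal on $AB$ of a network state is a product, so $\delta_\square(\psi)$ is at least of order $\theta$. The value of $c$ given by our proof is very large, and we have not tried to optimize it.

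The theorem extends to other graphs. For weights $w_e\ge0$ on the edges, let $w(\partial X)$ be the total weight of the edges between a set $X$ of vertices and its complement.
\begin{thm}\label{graph}
Let $G$ be a finite simple graph without triangles. There is a constant $c_G$, depending only on $G$, with the following property. If a unit vector $\psi\in\bigotimes_uH_u$ and weights $w_e\ge0$ satisfy
\begin{align}\label{cut}
|S(X)-w(\partial X)|\le\varepsilon\quad\text{for all sets $X$ of vertices},
\end{align}
then $\delta_G(\psi)\le c_G\sqrt\varepsilon$. If instead $G$ contains a triangle, then there is a $\psi$ which satisfies (\ref{cut}) with $\varepsilon=0$ and has $\delta_G(\psi)>0$.
\end{thm}

Let $U$ be a unitary with inputs $A,B$ and outputs $C,D$. Its Choi vector $\psi_U\in ABCD$ is obtained by applying $U$ to one half of a maximally entangled vector. Its tripartite information is $I_3(U)=I(A:C)+I(A:D)-I(A:CD)$, evaluated in $\psi_U$. The normal form of \cite{DHW} says that $I_3(U)=0$ if and only if $\psi_U$ is a product of four maximally entangled vectors along the edges of $\square$.

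\begin{cor}\label{scr}
\begin{description}
\item[(i)] There is a universal constant $c$ such that any bipartite unitary $U$ satisfies
\[
\delta^{\max}_\square(\psi_U)\le c\sqrt{|I_3(U)|}.
\]
\item[(ii)] Let $U$ be a unitary on a space of dimension $N$, with inputs $X_1,\dots,X_k$ and outputs $Y_1,\dots,Y_l$. Let $G$ be the complete bipartite graph joining the inputs to the outputs, and set $\tau:=2\log N-\sum_{i,j}I(X_i:Y_j)$. Then $\delta_G^{\max}(\psi_U)\le c_{k,l}\sqrt\tau$, where $c_{k,l}$ depends only on $k,l$.
\end{description}
\end{cor}

\begin{rem}
The local isometries cannot be dropped. Let all four dimensions equal a prime $p=2n+1$. Let $U$ exchange the two qubits on the subspace $(\bbC^2\otimes\bbC^n)^{\otimes2}$ and act as the identity on its complement. Then $I_3(U)\to0$ as $p\to\infty$, by the Fannes inequality. Across $AC:BD$, the vector $\psi_U$ is close to one with four equal Schmidt coefficients. A unitary in normal form with the same dimensions has $1$ or $p^2$ equal Schmidt coefficients, so its Choi vector stays away from $\psi_U$.
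\end{rem}

We divide each of $A$ and $B$ into two parts, attach one part to $C$ and the other to $D$, and try to remove all the entanglement between the two resulting halves. In section \ref{splitsec} we show that postselection on $A$ and $B$ is almost free in this problem. In section \ref{exsec} we use this to obtain new divisions from two copies of a given one. In section \ref{ranksec} we show that the Schmidt rank can then be halved repeatedly, without any accumulation of errors. Section \ref{mainsec} contains the proofs of the results above.

\section{Splittings and postselection}\label{splitsec}
Until the end of section \ref{ranksec} we work in the following setting.
\begin{setting}\label{set}
Let $\eta>0$, and let $\psi\in ABCD$ be a unit vector with the $\eta$-recovery property on $\square$.
\end{setting}
We write $a\lesssim b$ if $a\le cb$ with a universal constant $c$. For vectors, $\xi\approx\xi'$ means $\nn{\xi-\xi'}\lesssim\eta$. For states, $\rho\approx\rho'$ means $d(\rho,\rho')\lesssim\eta$. We say that $X$ and $Y$ are \emph{decoupled} in $\xi$ if $\xi_{XY}\approx\rho\otimes\rho'$ for some states $\rho,\rho'$. One may then take $\rho=\xi_X$ and $\rho'=\xi_Y$. This property is preserved by channels acting separately on $X$ and $Y$.

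First we show that one party can be cut off by operations of its two neighbors.
\begin{lem}\label{one}
Consider Setting \ref{set}. There are isometries $J:A\to AEE'$, $\iota:C\to CE$ and $\iota':D\to DE'$ such that $J\psi\approx\iota\iota'\psi$, and $A$ and $BCD$ are decoupled in $J\psi$.
\end{lem}
\begin{proof}
Let $\caR_1:A\to A\tilde C$ and $\caR_2:A\to A\tilde D$ be the channels of Definition \ref{recdef} for $(X,Y,Z)=(D,A,C)$ and $(C,A,D)$. Here $\tilde C,\tilde D$ are copies of $C,D$. Take Stinespring isometries $J_1:A\to AE$ and $J_2:A\to AE'$ of them, where $E=\tilde CE_0$ and $E'=\tilde DE_0'$. Set $J:=J_2J_1$.

The channel $\caT:=\Tr_{\tilde C}\circ\caR_1$ on $A$ satisfies $\caT(\psi_{AD})\approx\psi_{AD}$. It commutes with the channel $\caR_3:D\to DB$ given for $(X,Y,Z)=(A,D,B)$. Therefore
\[
\caT(\psi_{ABD})\approx\caT\caR_3(\psi_{AD})=\caR_3\caT(\psi_{AD})\approx\caR_3(\psi_{AD})\approx\psi_{ABD}.
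\]
By Uhlmann's theorem, $J_1\psi\approx\iota\psi$ for an isometry $\iota:C\to CE$. In the same way, $J_2\psi\approx\iota'\psi$ for an isometry $\iota':D\to DE'$. Hence $J\psi\approx J_2\iota\psi=\iota J_2\psi\approx\iota\iota'\psi$.

The marginal of $J\psi$ on $A\tilde C\tilde D$ is $\caR_2\caR_1(\psi_A)\approx\caR_2(\psi_{AC})\approx\psi_{ACD}$. Let $\tilde\psi\in A\tilde B\tilde C\tilde D$ be a copy of $\psi$. By Uhlmann's theorem, $J\psi\approx j\tilde\psi$ for an isometry $j:\tilde B\to BCDE_0E_0'$. Since $A$ and $\tilde B$ are decoupled in $\tilde\psi$, the systems $A$ and $BCD$ are decoupled in $J\psi$.
\end{proof}

Next we do this at all four vertices.
\begin{lem}\label{four}
Consider Setting \ref{set}. There are isometries
\[
\alpha:A\to AE_1E_2,\quad\beta:B\to BF_1F_2,\quad\gamma:C\to CE_1F_1,\quad\gamma':D\to DE_2F_2
\]
such that $\alpha\beta\psi\approx\gamma\gamma'\psi$. In the vector $\alpha\beta\psi$, the following pairs are decoupled:
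\begin{gather*}
A\ \text{and}\ BCDF_1F_2,\qquad B\ \text{and}\ ACDE_1E_2,\\
C\ \text{and}\ ABDE_2F_2,\qquad D\ \text{and}\ ABCE_1F_1 .
\end{gather*}
\end{lem}
\begin{proof}
By the symmetry of $\square$, Lemma \ref{one} gives isometries $J_A,J_B,J_C,J_D$, one at each vertex. Each creates one register for each adjacent edge. Let $E_1,E_2,F_1,F_2$ be the products of the two registers belonging to the edges $AC,AD,BC,BD$ respectively. Set $\varphi:=J_AJ_BJ_CJ_D\psi$. In $\varphi$, the system $A$ is decoupled from the joint output of $J_B,J_C,J_D$, which contains $BCDF_1F_2$. The other three pairs are decoupled for the same reason.

We have $J_C\psi\approx i_Ai_B\psi$ and $J_D\psi\approx j_Aj_B\psi$, with isometries $i_A,j_A$ on $A$ and $i_B,j_B$ on $B$. Hence
\[
\varphi\approx J_AJ_Bj_Aj_BJ_C\psi\approx(J_Aj_Ai_A)(J_Bj_Bi_B)\psi=:\alpha\beta\psi .
\]
Exchanging the roles of $AB$ and $CD$, we obtain $\varphi\approx\gamma\gamma'\psi$.
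\end{proof}

For a positive operator $\rho$, let $\lambda(\rho)\in\ell^2$ be the decreasing sequence of eigenvalues of $\sqrt\rho$, completed by zeros.
\begin{defn}
Let $\Sigma$ be the set of all states $(VW\psi)_{A_1B_1C}$, where $V:A\to A_1A_2$ and $W:B\to B_1B_2$ are isometries into arbitrary spaces. For a positive operator $\rho$ on any Hilbert space, we set
\[
e(\rho):=\inf\{\nn{\lambda(\rho)-r\lambda(\sigma)}\mid r\ge0,\ \sigma\in\Sigma\}.
\]
For a bipartite vector $\xi$, we write $e(\xi)$ for the value of $e$ on either of its marginals.
\end{defn}
Note that $e(p\rho)^2=p\,e(\rho)^2$ for $p\ge0$. By (\ref{sqrt}), we have $|e(\rho)-e(\rho')|\le d(\rho,\rho')$. For any state $\rho$ there is a $\sigma\in\Sigma$ with
\begin{align}\label{near}
\nn{\lambda(\rho)-\lambda(\sigma)}\le2\,(\eta+e(\rho)).
\end{align}

The next Lemma says that a typical outcome of measurements on $A$ and $B$ can be reproduced by isometries, however small its probability is.
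\begin{lem}\label{post}
Consider Setting \ref{set}. Let $V_x:A\to A_1A_2$ and $W_y:B\to B_1B_2$ be finite families of operators with $\sum_xV_x^*V_x\le\unit$ and $\sum_yW_y^*W_y\le\unit$. Then
\[
\sum_{x,y}e\big((V_xW_y\psi)_{A_1B_1C}\big)^2\lesssim\eta^2 .
\]
\end{lem}
\begin{proof}
Enlarging $A_1$ and $B_1$, we may assume $\dim A_1\ge\dim A$ and $\dim B_1\ge\dim B$. We use the notation of Lemma \ref{four}. Undoing $\beta$ by a channel, we get $(\alpha\psi)_{ABCD}\approx\rho\otimes\psi_{BCD}$ for a state $\rho$ on $A$. With $p_x:=\Tr V_x\rho V_x^*$, the inequality (\ref{instr}) gives
\[
\sum_xd\big((V_x\alpha\psi)_{BCD},\,p_x\psi_{BCD}\big)^2\lesssim\eta^2 .
\]
By Uhlmann's theorem, there are isometries $\tilde V_x:A\to(A_1E_1)(A_2E_2)$ with
\[
\sum_x\big\Vert V_x\alpha\psi-\sqrt{p_x}\,\tilde V_x\psi\big\Vert^2\lesssim\eta^2 .
\]
In the same way we obtain numbers $q_y$ and isometries $\tilde W_y:B\to(B_1F_1)(B_2F_2)$. We replace first $V_x\alpha$, using $\sum_yW_y^*W_y\le\unit$, and then $W_y\beta$, using $\sum_xp_x\le1$. This gives
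\[
\sum_{x,y}\big\Vert V_xW_y\alpha\beta\psi-\sqrt{p_xq_y}\,\tilde V_x\tilde W_y\psi\big\Vert^2\lesssim\eta^2 .
\]
The same estimate holds with $\gamma\gamma'\psi$ in place of $\alpha\beta\psi$. Now take marginals on $A_1E_1B_1F_1C$. The marginal of $\tilde V_x\tilde W_y\psi$ belongs to $\Sigma$. The marginal of $V_xW_y\gamma\gamma'\psi$ is the image of $(V_xW_y\psi)_{A_1B_1C}$ under the isometry $\gamma$. This proves the Lemma.
\end{proof}

\section{Derivation of the exchange unitary}\label{exsec}
If $\psi$ is a network state, each $\sigma\in\Sigma$ is a tensor product of a contribution of $A$ and a contribution of $B$. On two copies of $\sigma$, there is then a unitary which exchanges one of the two contributions. In this section we construct a substitute for this unitary. The use of such a flip to detect a tensor factorization is familiar from the theory of split inclusions \cite{DL}.

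In this section $\varepsilon\ge\eta$ is a given number, and $\approx$ and ``decoupled'' refer to errors $\lesssim\varepsilon$.

\begin{lem}\label{inverse}
Let $\Omega\in YY'$ be a unit vector, and let $\caN,\caM$ be channels on $Y$ with
\[
\caM\caN(\Omega)\approx\Omega,\qquad\caN\caM(\Omega)\approx\Omega,\qquad\caN(\Omega_Y)\approx\Omega_Y .
\]
Then there is a unitary $s$ on $Y$ such that $\caN(\Omega)\approx s\Omega$.
\end{lem}
\begin{proof}
Let $J_{\caN}:Y\to YE$ and $J_{\caM}:Y\to YF$ be Stinespring isometries. By the second condition and Lemma \ref{pure}, $J_{\caN}J_{\caM}\Omega$ is close to the product of $\Omega$ and a vector in $EF$. Hence $F$ and $Y'$ are decoupled in $J_{\caM}\Omega$. By the third condition, $J_{\caN}\Omega\approx j\Omega$ for an isometry $j:Y'\to Y'E$. Therefore $F$ and $Y'E$ are decoupled in $J_{\caM}J_{\caN}\Omega\approx jJ_{\caM}\Omega$.

By the first condition, $J_{\caM}J_{\caN}\Omega\approx\Omega\otimes\chi$ with a unit vector $\chi\in EF$. As $E$ and $F$ are decoupled in $\chi$, Lemma \ref{pure} shows that $(J_{\caN}\Omega)_E\approx\chi_E$ is close to a pure state. By the same Lemma, $\caN(\Omega)\approx\xi$ for a unit vector $\xi\in YY'$. Since $\xi_{Y'}\approx\Omega_{Y'}$, Uhlmann's theorem gives a unitary $s$ on $Y$ with $\xi\approx s\Omega$.
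\end{proof}

\begin{prop}\label{exch}
Consider Setting \ref{set}. Let $\sigma$ be a state on a Hilbert space $Z$, and set $\varepsilon:=\eta+e(\sigma)$. Then there is a unitary $s$ on $Z\otimes Z$ such that the following hold.
\begin{description}
\item[(i)] $d\big(s(\sigma\otimes\sigma)s^*,\sigma\otimes\sigma\big)\lesssim\varepsilon$.
\item[(ii)] For any finite families of vectors $v_x,w_y\in Z$ with $\sum_xv_xv_x^*=\sum_yw_yw_y^*=\sigma$,
\[
\sum_{x,y}e\big(s(v_x\otimes w_y)\big)^2\lesssim\varepsilon^2 .
\]
\end{description}
\end{prop}
\begin{proof}
By (\ref{near}), there are isometries $V:A\to A_1A_2$, $W:B\to B_1B_2$ such that $\lambda((VW\psi)_{A_1B_1C})\approx\lambda(\sigma)$. With the notation of Lemma \ref{four}, set
\[
\Phi:=VW\alpha\beta\psi,\quad P:=A_1E_1,\quad P':=A_2E_2,\quad Q:=B_1F_1,\quad Q':=B_2F_2 .
\]
We may assume $\dim P'\ge\dim Z$. The vector $\Phi\in PP'QQ'CD$ has the following properties.
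\begin{description}
\item[(1)] $\Phi_{PP'QQ'}\approx\theta:=\Phi_{PP'}\otimes\Phi_{QQ'}$, because $A$ and $B$ are decoupled in $\psi$.
\item[(2)] $\lambda(\Phi_{P'Q'D})=\lambda(\Phi_{PQC})\approx\lambda(\sigma)$, because $\Phi\approx\gamma\gamma'VW\psi$.
\item[(3)] $C$ is decoupled from $P'Q'D$, and $D$ from $PQC$, by Lemma \ref{four}.
\end{description}

We first separate the entanglement between $PQC$ and $P'Q'D$ from $C$ and $D$. By (2), there is a unit vector $\Xi\in ZP'Q'D$ with $\Xi_Z=\sigma$ and $\Xi_{P'Q'D}\approx\Phi_{P'Q'D}$. By (3) and Uhlmann's theorem, there are an isometry $T:PQ\to Z\hat C$ and a unit vector $\chi\in C\hat C$ with
\begin{align}\label{left}
T\Phi\approx\Xi\otimes\chi .
\end{align}
By (3) again, $Z$ and $D$ are decoupled in $\Xi$. Let $\Omega\in ZZ'$ be the purification of $\sigma$ corresponding to the matrix $\sqrt\sigma$, where $Z'$ is a copy of $Z$. We obtain an isometry $T':P'Q'\to Z'\hat D$ and a unit vector $\chi'\in D\hat D$ with $T'\Xi\approx\Omega\otimes\chi'$. Together with (1), this gives
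\begin{align}\label{normal}
(T\otimes T')\theta(T\otimes T')^*\approx\Omega\otimes\chi_{\hat C}\otimes\chi'_{\hat D}.
\end{align}
Define channels $\caD:=\Tr_{\hat C}(T\cdot T^*)$ and $\caD':=\Tr_{\hat D}(T'\cdot T'^*)$. Let $\caE:Z\to PQ$ be the channel which appends $\chi_{\hat C}$ and then undoes $T$. By (\ref{normal}),
\begin{align}\label{code}
(\caD\otimes\caD')(\theta)\approx\Omega,\qquad\caE\caD(\theta)\approx\theta .
\end{align}

Now consider $\Theta:=\theta\otimes\theta$ on the systems $P_i,P_i',Q_i,Q_i'$, $i=1,2$. Because $\theta$ is a product state, $\Theta$ consists of two copies of $\theta$ in two ways:
\begin{align*}
\text{straight:}&\quad(P_1P_1'Q_1Q_1'),\ (P_2P_2'Q_2Q_2'),\\
\text{crossed:}&\quad(P_1P_1'Q_2Q_2'),\ (P_2P_2'Q_1Q_1').
\end{align*}
Let $\caD_{=},\caD'_{=},\caE_{=}$ and $\caD_\times,\caD'_\times,\caE_\times$ be the tensor squares of $\caD,\caD',\caE$ with respect to the straight and the crossed pairing. Both triples satisfy (\ref{code}), with $\Theta$ and $\Omega_2:=\Omega\otimes\Omega$ in place of $\theta$ and $\Omega$. Define channels on $Z\otimes Z$ and a state by
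\[
\caN:=\caD_{=}\caE_\times,\qquad\caM:=\caD_\times\caE_{=},\qquad\kappa:=(\caD_{=}\otimes\caD'_\times)(\Theta).
\]
Then
\begin{align*}
\caN(\Omega_2)&\approx(\caD_{=}\caE_\times\caD_\times\otimes\caD'_\times)(\Theta)\approx\kappa,\\
\caM(\kappa)&=(\caD_\times\caE_{=}\caD_{=}\otimes\caD'_\times)(\Theta)\approx(\caD_\times\otimes\caD'_\times)(\Theta)\approx\Omega_2 .
\end{align*}
Hence $\caM\caN(\Omega_2)\approx\Omega_2$. Exchanging the two pairings, we get $\caN\caM(\Omega_2)\approx\Omega_2$. The marginal of $\kappa$ on $Z\otimes Z$ is that of $(\caD_{=}\otimes\caD'_{=})(\Theta)$, so $\caN(\sigma\otimes\sigma)\approx\sigma\otimes\sigma$. By Lemma \ref{inverse}, there is a unitary $s$ on $Z\otimes Z$ with
\begin{align}\label{kappa}
\kappa\approx s\Omega_2 .
\end{align}
Taking the marginal on $Z\otimes Z$, we obtain (i).

To prove (ii), let $m_x$ be the transpose of $\sigma^{-1/2}v_xv_x^*\sigma^{-1/2}$, acting on $Z'$. Here inverses are taken on the support. Then $\sum_xm_x\le\unit$ and $\Tr_{Z'}(m_x\Omega\Omega^*)=v_xv_x^*$. Define $n_y$ from $w_y$ in the same way. Let $\rho_{xy}$ be the marginal on the first copy of $Z$ of $\Tr_{Z'Z'}((m_x\otimes n_y)\kappa)$. If $\kappa$ is replaced by $s\Omega_2$, this becomes a marginal of $s(v_x\otimes w_y)$. By (\ref{kappa}) and (\ref{instr}), it therefore suffices to show $\sum_{x,y}e(\rho_{xy})^2\lesssim\varepsilon^2$.

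Tracing out the second copy of $Z$ amounts to tracing out $P_2Q_2$ in $\Theta$, which leaves $\theta\otimes\Phi_{P'}\otimes\Phi_{Q'}$. Hence
\[
\rho_{xy}=\Tr_{P'Q'}\big((a_x\otimes b_y)\,\caD(\theta)\big),
\]
where
\[
a_x:=\Tr_{Q'}\big((\unit\otimes\Phi_{Q'})\,\caD'^*(m_x)\big),\qquad
b_y:=\Tr_{P'}\big((\Phi_{P'}\otimes\unit)\,\caD'^*(n_y)\big).
\]
These are positive operators on $P'$ and $Q'$ with $\sum_xa_x\le\unit$ and $\sum_yb_y\le\unit$. Lemma \ref{post}, applied to $\sqrt{a_x}\,V\alpha:A\to PP'$ and $\sqrt{b_y}\,W\beta:B\to QQ'$, gives
\[
\sum_{x,y}e\Big(\big(\sqrt{a_x}\sqrt{b_y}\,\Phi\big)_{PQC}\Big)^2\lesssim\eta^2 .
\]
The isometry $T$ and the pure factor $\chi$ in (\ref{left}) do not change nonzero eigenvalues. Therefore $\sum_{x,y}e\big((\sqrt{a_x}\sqrt{b_y}\,\Xi)_Z\big)^2\lesssim\varepsilon^2$. Finally, $\Xi_{ZP'Q'}\approx\caD(\theta)$ by (\ref{left}) and (1). By (\ref{instr}), we may replace $(\sqrt{a_x}\sqrt{b_y}\,\Xi)_Z$ by $\rho_{xy}$. This proves (ii).
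\end{proof}

\section{Reduction of the rank}\label{ranksec}
For $n\ge1$, set
\[
e_n:=\inf\{e(\rho)\mid\rho\text{ is a state with }\rank\rho\le n\}.
\]
This is a non-increasing sequence. Since $\psi_C\in\Sigma$, we have $e_n=0$ for $n\ge\dim C$. The goal of this section is the estimate $e_1\lesssim\eta$.

\subsection{Preparation}
In this subsection we fix $n\ge2$. For a state $\rho$ on any space, we set
\[
m(\rho):=\Tr\big(\rho-\tfrac8n\big)_+ .
\]
This function is $1$-Lipschitz with respect to the trace norm, and also with respect to the $\ell^1$-norm of the eigenvalue list.

The first Lemma reduces the error. A fixed amount of weight on large eigenvalues is enough to produce a state of small rank with error of order $\eta$.
\begin{lem}\label{reset}
Consider Setting \ref{set}, and let $\sigma\in\Sigma$.
\begin{description}
\item[(i)] If $\nn\sigma\ge\frac45$, then $e_1\lesssim\eta$.
\item[(ii)] If $m(\sigma)>0$, then $e_{\lfloor n/2\rfloor}\lesssim\eta/m(\sigma)$.
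\end{description}
\end{lem}
\begin{proof}
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\sigma$, with orthonormal eigenvectors $z_i$. Set $I:=\{1\}$ in case (i), and $I:=\{i\mid\sigma_i\ge8/n\}$ in case (ii). Put $t:=\min_{i\in I}\sigma_i$ and $\mu:=\sum_{i\in I}\sigma_i$. Let $\Pi$ be the projection onto the span of the vectors $z_k\otimes z_l$ with $\sigma_k\sigma_l>t^2/4$.

Let $s$ be the unitary of Proposition \ref{exch}. As $e(\sigma)=0$, part (i) of that Proposition and (\ref{sqrt}) give $\nn{[s,\sqrt{\sigma\otimes\sigma}]}_2\lesssim\eta$. If $i,j\in I$ and $\sigma_k\sigma_l\le t^2/4$, then $\sqrt{\sigma_i\sigma_j}\le2(\sqrt{\sigma_i\sigma_j}-\sqrt{\sigma_k\sigma_l})$. Comparing matrix elements, we get
\[
\sum_{i,j\in I}\sigma_i\sigma_j\nn{(\unit-\Pi)s(z_i\otimes z_j)}^2\le4\nn{[s,\sqrt{\sigma\otimes\sigma}]}_2^2\lesssim\eta^2 .
\]
Part (ii) of the Proposition, for the family $\sqrt{\sigma_i}z_i$, gives $\sum_{i,j}\sigma_i\sigma_j\,e(s(z_i\otimes z_j))^2\lesssim\eta^2$. Hence for some $i,j\in I$, the unit vector $\xi=s(z_i\otimes z_j)$ satisfies $e(\xi)+\nn{(\unit-\Pi)\xi}\lesssim\eta/\mu$. It follows that the range of $\Pi$ contains a unit vector $\xi'$ with $e(\xi')\lesssim\eta/\mu$.

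In case (i) we have $\mu\ge\frac45$ and $\sigma_2\le\sigma_1/4$. The range of $\Pi$ is then $\bbC\,z_1\otimes z_1$, so $\xi'$ has Schmidt rank one.

In case (ii) we have $\mu\ge m(\sigma)$. If $\sigma_k\sigma_l>t^2/4$, then $\sigma_k>4/n$ or $\sigma_l>4/n$, and there are at most $n/4$ such indices. The coefficient matrix of $\xi'$ is thus supported on the union of at most $n/4$ rows and at most $n/4$ columns. Its rank is at most $n/2$.
\end{proof}

The second Lemma is elementary. It rests on the fact that a complex linear space of multiples of unitary matrices is at most one-dimensional.
\begin{lem}\label{move}
Let $\sigma$ be a state on $Z$ with $\nn\sigma\le\frac9{10}$, and let $s$ be any unitary on $Z\otimes Z$. There are independent random vectors $v,w\in Z$, taking finitely many values, with $\bbE\,vv^*=\bbE\,ww^*=\sigma$ and the following property. For one of the two tensor factors, the marginal $X$ of $s(v\otimes w)$ on this factor satisfies
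\[
\bbE\nn{X-(\Tr X)\sigma}_1\ge\tfrac1{120}.
\]
\end{lem}
\begin{proof}
Let $\sigma=\sum_i\sigma_iz_iz_i^*$ be the spectral decomposition. Let $u,u',w$ be independent copies of the unit vector $\sum_i\pm\sqrt{\sigma_i}z_i$, with independent uniform signs. Then $\bbE\,uu^*=\sigma$ and $\bbE|\langle u',u\rangle|^2=\Tr\sigma^2\le\frac9{10}$. Let $\zeta$ be an independent uniform fourth root of unity. Let $v$ be $u$ or $(u+\zeta u')/\sqrt2$, according to an independent fair coin. Then $\bbE\,vv^*=\sigma$.

For $z\in Z$, let $M(z)$ be the coefficient matrix of $s(z\otimes w)$. It is linear in $z$. The two marginals of $s(z\otimes w)$ are $M(z)M(z)^*$ and $(M(z)^*M(z))^{\mathsf T}$. Set
\[
L(z):=M(z)M(z)^*-\nn z^2\sigma,\qquad R(z):=(M(z)^*M(z))^{\mathsf T}-\nn z^2\sigma .
\]
By polarization,
\[
M(u)M(u')^*-\langle u',u\rangle\sigma=2\,\bbE_\zeta\Big[\zeta\,L\Big(\frac{u+\zeta u'}{\sqrt2}\Big)\Big].
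\]
Therefore
\[
\bbE\nn{M(u)M(u')^*}_1\le\sqrt{9/10}+4\,\bbE\nn{L(v)}_1 .
\]
On the other hand, by the polar decomposition, $\nn{M(u)M(u')^*}_1$ is the fidelity of the states $M(u)^*M(u)$ and $M(u')^*M(u')$. By (\ref{trace}), it is at least $1-\frac12\nn{R(u)-R(u')}_1$. Hence
\[
\bbE\nn{M(u)M(u')^*}_1\ge1-\bbE\nn{R(u)}_1\ge1-2\,\bbE\nn{R(v)}_1 .
\]
We obtain $4\,\bbE\nn{L(v)}_1+2\,\bbE\nn{R(v)}_1\ge1-\sqrt{9/10}>\frac1{20}$. One of the two expectations is therefore at least $\frac1{120}$.
\end{proof}

For a state $\rho$ on $\bbC^n$, we set $h(\rho):=n^{-1/2}\Tr\sqrt\rho\in[0,1]$. The third Lemma turns the fluctuation found in Lemma \ref{move} into a decrease of $h$.
\begin{lem}\label{gain}
There are universal constants $\varepsilon_0>0$ and $c_0\ge1$ with the following property. In Setting \ref{set}, let $\sigma$ be a state on $\bbC^n$ with
\[
\varepsilon:=\eta+e(\sigma)\le\varepsilon_0,\qquad\nn\sigma\le\tfrac9{10},\qquad m(\sigma)\le5\cdot10^{-7}.
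\]
Then there is a state $\rho$ on $\bbC^n$ with $h(\rho)\le h(\sigma)-10^{-7}$ and $\eta+e(\rho)\le c_0\varepsilon$.
\end{lem}
\begin{proof}
Take $s$ from Proposition \ref{exch} with $Z=\bbC^n$, and then $X$ from Lemma \ref{move}. Note that $\bbE\Tr X=1$. We multiply the probability measure by the density $\Tr X$ and set $\rho:=X/\Tr X$. With respect to the new measure, $\rho$ is a random state on $\bbC^n$ with mean $\bar\rho$, and
\[
\bbE\,e(\rho)^2\le c_1\varepsilon^2,\qquad d(\bar\rho,\sigma)\le c_1\varepsilon,\qquad\bbE\nn{\rho-\sigma}_1\ge\tfrac1{120},
\]
with a universal constant $c_1$. The first two estimates come from Proposition \ref{exch} (ii) and (i). Note also that $|h(\bar\rho)-h(\sigma)|\le\nn{\sqrt{\bar\rho}-\sqrt\sigma}_2$. By (\ref{trace}) and (\ref{sqrt}), for $\varepsilon_0$ small enough we have
\[
\bbE\nn{\rho-\bar\rho}_1\ge\tfrac1{150},\qquad m(\bar\rho)\le10^{-6},\qquad h(\bar\rho)\le h(\sigma)+\tfrac12\cdot10^{-7}.
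\]

Set $\Gamma:=\bbE(\sqrt\rho-\sqrt{\bar\rho})^2$. Then $0\le\Gamma\le2\,\bbE\rho+2\bar\rho=4\bar\rho$. Moreover $\Tr\Gamma\ge300^{-2}>10^{-5}$, because $\nn{\rho-\bar\rho}_1\le2\nn{\sqrt\rho-\sqrt{\bar\rho}}_2$. Each value of $\rho$ is supported in the support of $\bar\rho$. Expanding the square, we get
\[
\Tr\sqrt{\bar\rho}-\bbE\Tr\sqrt\rho=\tfrac12\Tr\big(\Gamma\bar\rho^{\,-1/2}\big).
\]
Let $q$ be the spectral projection of $\bar\rho$ for the interval $(0,16/n]$. Then $\bar\rho^{\,-1/2}\ge\frac{\sqrt n}4q$ and $\Tr\bar\rho(\unit-q)\le2m(\bar\rho)$. Hence
\[
\Tr\Gamma q\ge\Tr\Gamma-4\Tr\bar\rho(\unit-q)\ge10^{-5}-8\cdot10^{-6}=2\cdot10^{-6}.
\]
It follows that $\bbE\,h(\rho)\le h(\bar\rho)-\frac14\cdot10^{-6}\le h(\sigma)-2\cdot10^{-7}$. Therefore some value of $\rho$ satisfies
\[
h(\rho)+10^{-7}\,\frac{e(\rho)^2}{c_1\varepsilon^2}\le h(\sigma)-10^{-7}.
\]
As $0\le h\le1$, this value also satisfies $e(\rho)^2\le10^7c_1\varepsilon^2$.
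\end{proof}

\subsection{Reduction}
Now we combine the Lemmas. The point of (i) below is that the new error does not depend on the old one.
\begin{prop}\label{halve}
There are universal constants $\varepsilon_*,c_*>0$ such that the following hold in Setting \ref{set}.
\begin{description}
\item[(i)] If $n\ge2$ and $\eta+e_n<\varepsilon_*$, then $e_{\lfloor n/2\rfloor}\le c_*\eta$.
\item[(ii)] $e_1\lesssim\eta$.
\end{description}
\end{prop}
\begin{proof}
(i) Set $K:=10^7+1$ and $\varepsilon_*:=c_0^{-K}\min\{\varepsilon_0,10^{-7}\}$. Choose a state $\rho_0$ on $\bbC^n$ with $\eta+e(\rho_0)<\varepsilon_*$. As long as $k<K$, $\nn{\rho_k}\le\frac9{10}$ and $m(\rho_k)\le5\cdot10^{-7}$, Lemma \ref{gain} gives a state $\rho_{k+1}$ on $\bbC^n$ with
\[
h(\rho_{k+1})\le h(\rho_k)-10^{-7},\qquad\eta+e(\rho_{k+1})\le c_0^{k+1}\varepsilon_* .
\]
Because $0\le h\le1$, this stops at some $k<K$. We obtain a state $\rho$ with $\eta+e(\rho)\le10^{-7}$ such that $\nn\rho>\frac9{10}$ or $m(\rho)>5\cdot10^{-7}$.

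By (\ref{near}), there is a $\sigma\in\Sigma$ whose eigenvalue list differs from that of $\rho$ by at most $4\cdot10^{-7}$ in $\ell^1$. It satisfies $\nn\sigma\ge\frac45$ or $m(\sigma)\ge10^{-7}$. In either case Lemma \ref{reset} gives $e_{\lfloor n/2\rfloor}\le c_*\eta$, with a universal $c_*$.

(ii) If $(1+c_*)\eta\ge\varepsilon_*$, then $e_1\le1\lesssim\eta$. Otherwise, we start from a power of two $n\ge\dim C$, for which $e_n=0$, and apply (i) repeatedly. The hypothesis of (i) holds at every step, and we arrive at $e_1\le c_*\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}
By Lemma \ref{entrec}, Theorem \ref{main} is a consequence of the following statement.
\begin{thm}\label{detail}
If a unit vector $\psi\in ABCD$ has the $\eta$-recovery property on $\square$, then $\delta_\square(\psi)\lesssim\eta$.
\end{thm}
\begin{proof}
By Proposition \ref{halve} (ii) and (\ref{near}), the set $\Sigma$ contains a state at distance $\lesssim\eta$ from a pure state. By Lemma \ref{pure}, there are isometries $V:A\to A_1A_2$, $W:B\to B_1B_2$ and unit vectors $\xi\in A_1B_1C$, $\xi'\in A_2B_2D$ with
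\[
VW\psi\approx\xi\otimes\xi' .
\]
Since $A$ and $B$ are decoupled in $\psi$, the systems $A_1$ and $B_1$ are decoupled in $\xi$. By Uhlmann's theorem, an isometry $C\to C_1C_2$ takes $\xi$ to within distance $\lesssim\eta$ of the product of a unit vector in $A_1C_1$ and a unit vector in $B_1C_2$. The same argument applies to $\xi'$ and $D$. The product of the four vectors is a network state on $\square$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
In this proof the implicit constants may depend on $G$. Suppose that $G$ has no triangle. If $X,Y,Z$ are disjoint and there is no edge between $X$ and $Z$, then
\[
w(\partial(XY))+w(\partial(YZ))=w(\partial Y)+w(\partial(XYZ)),
\]
so $I(X:Z|Y)\le4\varepsilon$. By (\ref{FR}), $\psi$ has the $\eta$-recovery property on $G$ for any $\eta>2\sqrt\varepsilon$.

Let $\{u,v\}$ be an edge. Let $A=\{u\}$ and $C=\{v\}$, let $D$ be the set of the other neighbors of $u$, and let $B$ be the set of the remaining vertices. There is no edge between $A$ and $B$. Because $G$ has no triangle, there is none between $C$ and $D$. We may therefore apply Theorem \ref{detail}. By Lemma \ref{pure}, after isometries at $u$ and $v$ only, we have
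\[
\psi\approx\chi_{\{u,v\}}\otimes\psi',
\]
where $\chi_{\{u,v\}}$ is shared by $u$ and $v$, and the parts of $u$ and $v$ left in $\psi'$ are decoupled.

The vector $\psi'$ has the recovery property on $G$ with an error $\lesssim\eta$. In fact, the property is preserved by local isometries, and a perturbation of the vector by $\delta$ changes the error by at most $2\delta$. To pass from $\chi_{\{u,v\}}\otimes\psi'$ to $\psi'$, we append to $Y$ its marginal of $\chi_{\{u,v\}}$, apply the recovery channel, and discard the systems belonging to $\chi_{\{u,v\}}$. Note also that two vertices which are decoupled in $\psi$ stay decoupled in $\psi'$.

We repeat this for all the edges. The remaining vector $\varphi$ has the recovery property with an error $\lesssim\eta$, and any two adjacent vertices are decoupled in it. Let $u$ be a vertex with neighbors $v_1,\dots,v_k$. These are pairwise non-adjacent. The recovery property for $X=\{v_i\}$, $Y=\{u\}$, $Z=\{v_1,\dots,v_{i-1}\}$ gives
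\[
\varphi_{uv_1\cdots v_i}\approx\caR(\varphi_{uv_i})\approx\caR(\varphi_u)\otimes\varphi_{v_i}.
\]
Hence $v_i$ is decoupled from $uv_1\cdots v_{i-1}$. By induction, $u$ is decoupled from $v_1\cdots v_k$. We apply the recovery property once more, with $X=\{u\}$, $Y=\{v_1,\dots,v_k\}$ and $Z$ the set of all other vertices. It shows that $u$ is decoupled from its complement. By Lemma \ref{pure}, $\varphi$ is within distance $\lesssim\eta$ of a product vector $\bigotimes_u\chi_u$. This proves $\delta_G(\psi)\le c_G\sqrt\varepsilon$.

Suppose now that $G$ contains a triangle. Let $\psi$ be the GHZ vector of three qubits on this triangle, with one-dimensional spaces at the other vertices. It satisfies (\ref{cut}) with $\varepsilon=0$, for the weights $\frac12\log2$ on the triangle and $0$ elsewhere. Suppose that, after local isometries, $\psi$ is within $\delta$ of a network state. All two-vertex marginals of $\psi$ are separable, so each $\chi_e$ is within Bures distance $\delta$ of a separable state. Hence it is within $\delta$ of a product vector. The image of $\psi$ is then within distance $\lesssim\delta$ of a fully product vector, which is impossible for small $\delta$.
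\end{proof}

\begin{proof}[Proof of Corollary \ref{scr}]
We first show that $\delta_G^{\max}(\psi)\le(1+2|E(G)|)\,\delta_G(\psi)$ whenever all one-vertex marginals of $\psi$ are maximally mixed. Here $|E(G)|\ge1$ is the number of edges. Let a network state be within $\delta$ of the image of $\psi$ under local isometries. We may assume $\delta<1$. Fix an edge $e$ and an endpoint $u$ of it, and set $N_u:=\dim H_u$. The marginal of the network state at $u$ has eigenvalues $p_iq_j$, where $\sqrt{p_i}$ are the Schmidt coefficients of $\chi_e$ and $q$ is a probability vector. By (\ref{sqrt}), there is a set $\Lambda$ of pairs with
\[
\sum_{i,j}\big(\sqrt{p_iq_j}-N_u^{-1/2}1_\Lambda(i,j)\big)^2\le\delta^2 .
\]
Since $\sum_jq_j=1$, some $j$ with $q_j>0$ satisfies $\sum_i\big(\sqrt{p_i}-(N_uq_j)^{-1/2}1_\Lambda(i,j)\big)^2\le\delta^2$. Normalizing, we see that $\chi_e$ is within $2\delta$ of a vector which is maximally entangled on its support. We make this replacement on every edge.

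(i) The marginals of $\psi_U$ on $AB$ and on $CD$ are maximally mixed. Hence $-I_3(U)=S(AC)+S(AD)-S(AB)=\Delta(\psi_U)$, and Theorem \ref{main} applies.

(ii) Give the edge $\{X_i,Y_j\}$ the weight $\frac12I(X_i:Y_j)$. For a set $X$ of inputs and a set $Y$ of outputs, set
\[
g(X,Y):=I(X:Y)-\sum_{X_i\in X,\,Y_j\in Y}I(X_i:Y_j).
\]
The inputs are in a product state, and so are the outputs. By strong subadditivity, $g$ is therefore non-negative and superadditive in each argument. Let $X_{\rm all}$, $Y_{\rm all}$ be the sets of all inputs and all outputs. We obtain $0\le g(X,Y)\le g(X_{\rm all},Y_{\rm all})=\tau$. Moreover,
\[
S(XY)-w(\partial(XY))=\tfrac12g(X,Y_{\rm all})+\tfrac12g(X_{\rm all},Y)-g(X,Y).
\]
Hence (\ref{cut}) holds with $\varepsilon=\tau$, and Theorem \ref{graph} applies.
\end{proof}

\appendix
\section{Notation}\label{notation}
A state is a density matrix, and a channel is a completely positive trace preserving map. The adjoint of a channel $\caD$ is $\caD^*$. We omit identity operators on tensor factors. A unit vector $\xi$ is identified with the state $\xi\xi^*$ when it is compared with a state or put into a channel. Every isometry can be undone by a channel. The norms $\nn\cdot_1$ and $\nn\cdot_2$ are the trace norm and the Hilbert--Schmidt norm. Entropies are taken with the natural logarithm, and
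\[
I(X:Z|Y)=S(XY)+S(YZ)-S(Y)-S(XYZ).
\]
For trivial $Y$ this is the mutual information $I(X:Z)$.

For positive operators $\rho,\sigma$, the fidelity is $\nn{\sqrt\rho\sqrt\sigma}_1$, and the Bures distance is given by
\[
d(\rho,\sigma)^2=\Tr\rho+\Tr\sigma-2\nn{\sqrt\rho\sqrt\sigma}_1 .
\]
We use the following standard facts; see \cite{Watrous}. The function $d$ is a metric which does not increase under channels, and $d^2$ is additive over direct sums. Hence, if $\caT_x$ are completely positive maps whose sum does not increase the trace, then
\begin{align}\label{instr}
\sum_xd\big(\caT_x(\rho),\caT_x(\sigma)\big)^2\le d(\rho,\sigma)^2 .
\end{align}
Uhlmann's theorem says that for $\xi\in XY$ and $\xi'\in XY'$ with $\dim Y'\ge\dim Y$, the minimum of $\nn{j\xi-\xi'}$ over isometries $j:Y\to Y'$ is $d(\xi_X,\xi'_X)$. When we use it, auxiliary spaces are taken large enough. For states $\rho,\sigma$, the Fuchs--van de Graaf inequalities give
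\begin{align}\label{trace}
d(\rho,\sigma)^2\le\nn{\rho-\sigma}_1\le2\,d(\rho,\sigma).
\end{align}
For positive operators we have
\begin{align}\label{sqrt}
\nn{\lambda(\rho)-\lambda(\sigma)}\le d(\rho,\sigma)\le\nn{\sqrt\rho-\sqrt\sigma}_2\le\sqrt2\,d(\rho,\sigma).
\end{align}
These follow from Uhlmann's theorem. For the first one we use Mirsky's theorem that singular values are $1$-Lipschitz in the Hilbert--Schmidt norm \cite{Mirsky}. For the last one we use the inequality $\nn{|M|-|M'|}_2\le\sqrt2\nn{M-M'}_2$ of Araki and Yamagami \cite{AY}.

The theorem of Fawzi and Renner \cite{FR} states that for any state $\rho$ on $XYZ$ there is a channel $\caR:Y\to YZ$ such that the fidelity $f$ of $\rho$ and $\caR(\rho_{XY})$ satisfies $-2\log f\le I(X:Z|Y)$. In particular,
\begin{align}\label{FR}
d\big(\rho,\caR(\rho_{XY})\big)^2\le I(X:Z|Y).
\end{align}

\begin{lem}\label{pure}
Let $\xi\in XY$ be a unit vector. If $d(\xi_X,x)\le\delta$ for a unit vector $x\in X$, then $\nn{\xi-x\otimes y}\le\delta$ for a unit vector $y\in Y$. If $d(\xi,\rho\otimes\rho')\le\delta$ for states $\rho,\rho'$, then $d(\xi_X,x)\le2\delta$ for a unit vector $x\in X$.
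\end{lem}
\begin{proof}
The maximum of $|\langle x\otimes y,\xi\rangle|$ over unit vectors $y$ is $\langle x,\xi_Xx\rangle^{1/2}$, which is the fidelity of $\xi_X$ and $x$. This proves the first claim. For the second, let $x$ be a top eigenvector of $\rho$. Since $\nn\rho\ge\langle\xi,(\rho\otimes\rho')\xi\rangle$, we have $d(\rho,x)\le\delta$. We also have $d(\xi_X,\rho)\le\delta$.
\end{proof}

\begin{thebibliography}{HJPW04}
\bibitem[ALT26]{ALT} V.~Alekseev, J.~Liu and A.~Thom. Spectral gap, internality of relative commutants, and non-hyperlinear groups. arXiv:2609.37761, 2026.
\bibitem[AY81]{AY} H.~Araki and S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Commun. Math. Phys.}, 81:89--96, 1981.
\bibitem[CSW12]{CSW} M.~Christandl, N.~Schuch and A.~Winter. Entanglement of the antisymmetric state. \emph{Commun. Math. Phys.}, 311:397--422, 2012.
\bibitem[DHW16]{DHW} D.~Ding, P.~Hayden and M.~Walter. Conditional mutual information of bipartite unitaries and scrambling. \emph{J. High Energy Phys.}, 2016(12):145, 2016.
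\bibitem[DL83]{DL} C.~D'Antoni and R.~Longo. Interpolation by type I factors and the flip automorphism. \emph{J. Funct. Anal.}, 51:361--371, 1983.
\bibitem[FR15]{FR} O.~Fawzi and R.~Renner. Quantum conditional mutual information and approximate Markov chains. \emph{Commun. Math. Phys.}, 340:575--611, 2015.
\bibitem[HJPW04]{HJPW} P.~Hayden, R.~Jozsa, D.~Petz and A.~Winter. Structure of states which satisfy strong subadditivity of quantum entropy with equality. \emph{Commun. Math. Phys.}, 246:359--374, 2004.
\bibitem[HM26]{HM} A.~Hasegawa and A.~May. Scrambling leads to entanglement cost in NLQC. arXiv:2611.23378, 2026.
\bibitem[HQRY16]{HQRY} P.~Hosur, X.-L.~Qi, D.~A.~Roberts and B.~Yoshida. Chaos in quantum channels. \emph{J. High Energy Phys.}, 2016(2):4, 2016.
\bibitem[ILW08]{ILW} B.~Ibinson, N.~Linden and A.~Winter. Robustness of quantum Markov chains. \emph{Commun. Math. Phys.}, 277:289--304, 2008.
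\bibitem[Kit24]{Kitaev} A.~Kitaev. Almost-idempotent quantum channels and approximate $C^*$-algebras. arXiv:2405.02434, 2024.
\bibitem[Mir60]{Mirsky} L.~Mirsky. Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.}, 11:50--59, 1960.
\bibitem[RWW26]{RWW} D.~Ranard, M.~Walter and F.~Witteveen. Approximate QCAs in one dimension using approximate algebras. arXiv:2603.08702, 2026.
\bibitem[Wat18]{Watrous} J.~Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
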